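\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\oph}{\overline{\varphi}}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sA}{\mathcal A}
\newcommand{\sH}{\mathcal H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sdiv}{{}_{\mathrm{div}}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{prop}{Proposition}
 \newtheorem{cor}{Corollary}
 \newtheorem*{gener}{General properties}
\theoremstyle{definition}
 \newtheorem{df}{Definition}
 \newtheorem{conj}{Conjecture}
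\theoremstyle{remark}
 \newtheorem{ex}{Example}

\title{Log adjunction: boundary property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The boundary property (BP) is studied for real multiplicities and in
every characteristic. Over a base of dimension at least $2$ it forces the
divisorial part of adjunction to commute with base change.
For rational multiplicities the converse holds in relative dimension at
most $1$, and BP always holds if the characteristic is $0$ or exceeds an
explicit bound in the degrees of the generic fiber. In these cases all
real divisors with BP are described. In any relative dimension the converse
holds up to an arbitrarily small error, provided that the geometric
generic fiber has a log resolution.
\end{abstract}

The base field $k$ is algebraically closed, and its characteristic
$p\ge 0$ is arbitrary. Varieties are irreducible and normal.
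In a log pair $(X,D)$ the $\R$-divisor $D$ need not be effective.
Throughout, $f\colon X\to Z$ is proper and surjective, $\eta$ is the
generic point of $Z$, and
$$
F=k(Z),\qquad L=k(X),\qquad m=\dim Z\ge 1,\qquad n=\dim X-m.
$$

\begin{df}
Suppose that $(X/Z,D)$ satisfies GLC, that is, is lc over $\eta$.
For a prime b-divisor $W$ of $Z$, let $1-d_W$ be the lc threshold of
$f^*W$ over the generic point of $W$, computed on crepant models over
a model of $Z$ which contains $W$. The {\em divisorial part of
adjunction\/} is $\D\sdiv=\sum d_WW$. It satisfies {\em BP\/} if
$\K_Z+\D\sdiv$ is an $\R$-Cartier b-divisor. This includes the
finiteness of all $d_W$.
\end{df}

For $p=0$, Ambro proved BP for generically klt log Calabi--Yau fibrations
\cite{Am04}. Shokurov proved it for every $\Q$-divisor $D$ under GLC
\cite[Theorem~1]{Sh}, and showed that it can fail for an $\R$-divisor
\cite[Example~1, (5-6)]{Sh}. For real log Calabi--Yau fibrations see
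Fujino and Hashizume \cite{FH}. For $p>0$, Benozzo \cite{Be} studies
log adjunction over a curve, and Benozzo and Posva \cite{BeP} study base
change of locally stable families. Our aim is to find what replaces the
two assumptions of Shokurov's theorem: characteristic $0$ and rationality.

We use valuations. A {\em valuation\/} of $X$ is $w=c\ord_E$, where $E$
is a prime b-divisor of $X$ and $c\in\Q_{>0}$. A b-divisor $\sH$ is
regarded as the function $w(\sH)=c\mult_E\sH$. An $\R$-Cartier divisor
is identified with its Cartier closure and with its pull-backs.
We write $w|v$ if $w$ restricts exactly to $v$. The {\em log order\/} of
a nonzero rational top form is $\ell_w(\omega)=c(1+\ord_E\omega)$.
The log discrepancy $A_{X,D}(w)$ is also taken homogeneous in $w$.
Thus $1-d_W=\inf_{w|\ord_W}A_{X,D}(w)$.

Let $f$ be separable. Fix a top form $\omega_Z\ne0$ of $Z$, which defines
$\K_Z$, and a relative form $0\ne\theta\in\Omega^n_{L/F}$. For $w|v$ put
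$$
a_w(\theta)=\ell_w(\theta\wedge\omega_Z)-\ell_v(\omega_Z),
\qquad G=G_D=(\theta\wedge\omega_Z)+D,
$$
with $\ell_v=0$ if $v$ is trivial. The number $a_w(\theta)$ is independent
of $\omega_Z$; it is a version of the weight of Musta\c t\u a and Nicaise
\cite{MN}. The divisor $G$ is $\R$-Cartier, and
$A_{X,D}(w)=\ell_w(\theta\wedge\omega_Z)-w(G)$. Hence
\begin{equation}\label{phi}
\ph_D(v):=v(\K_Z+\D\sdiv)=\sup_{w|v}\,\bigl(w(G_D)-a_w(\theta)\bigr).
\end{equation}
The difference on the right is independent of $\theta$.

\begin{df}
Let $f$ be separable, $F'/F$ be a finite extension, separable or not, and
$v'|v$ be a valuation of $F'$. Define $\ph'_D(v')$ by the right hand side
of (\ref{phi}), where $w|v'$ runs over the valuations of all factors of
$L\otimes_FF'$, and $a_w$ is taken relative to $F'$.
Let $\oph_D(v)$ be the supremum of $\ph'_D(v')$ over all $F'$ and $v'$.
The pair $(X/Z,D)$ is {\em tame\/} if $f$ is separable and
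$\ph_D=\oph_D<\infty$.
\end{df}

By Proposition~\ref{change} below, $\ph'_D(v')\ge\ph_D(v)$. So tameness
means that $\K_Z+\D\sdiv$ commutes with every finite base change.
For $p=0$ this property is due to Ambro \cite[Theorem~3.2]{Am99}.

A statement holds {\em b-locally\/} on $Z$ if it holds over each member
of a finite open covering of some model of $Z$.
By {\em flattening\/} we mean the theorem of \cite{RG}: the strict
transform of a proper morphism becomes flat after a blowup of the base.

\begin{gener}\hfill
\begin{description}
\item[\rm(1)] A b-locally $\R$-Cartier b-divisor is $\R$-Cartier.
\item[\rm(2)] The maximum and the minimum of finitely many $\Q$-Cartier
b-divisors are $\Q$-Cartier. An invariant $\Q$-Cartier b-divisor of a
finite normal extension of $L$ is the pull-back of one of $X$.
\item[\rm(3)] In a finite separable extension, $\ell_{w'}(\omega)\ge
\ell_w(\omega)$ for $w'|w$, with equality exactly when $w'|w$ is tamely
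ramified. In particular, equality holds if the Galois closure has degree
prime to $p$. A finite extension which does not change the completion
is \'etale at the valuation.
\item[\rm(4)] Let $W$ be a prime divisor on $T$, $Y\to T$ be proper and
surjective, and $H$ be an $\R$-Cartier divisor on $Y$ with horizontal part
$\le0$. Then $\sup_{w|\ord_W}w(H)$ is attained at a prime divisor on $Y$
which dominates $W$.
\end{description}
\end{gener}

\begin{proof}
(1) Blowups of open subsets extend to the whole variety.
(2) The minimum of two Cartier divisors is given by the sum of their
fractional ideals. For the descent, flatten and take the norm.
(3) Log forms pull back to log forms; the rest is the usual theory of the
different.
(4) If $\mu$ is the maximum over those prime divisors, then $H\le\mu W$
over the generic point of $W$.
\end{proof}

\begin{ex}\label{exs}
(1) Let $X/Z$ be a Galois covering and $D$ be invariant. With $\theta=1$
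the divisor $G$ comes from $Z$, and $\oph_D(v)=v(G)$, whereas
$\ph_D(v)=v(G)-a_w(1)$. So the pair is tame exactly when all valuations of
$Z$ are tamely ramified in $X$ (cf.\ \cite{KS}).
Let $p>0$, let $Z=\A^2$ have coordinates $s,t$, and let
$Y\subset\PP^1\times Z$ be the closure of $\{t(y^p-y)=1\}$.
Then $(Y/Z,0)$ is not tame.

(2) With the same $Y$ and $Z$, put
$$
X=\PP^1\times Z,\qquad D=cY+(2-pc)\{y=\infty\},\qquad
c\in\Q,\quad 1/p<c\le 2/p.
$$
The support of $D$ has simple normal crossings, also on the geometric
generic fiber, and $(X,D)$ is klt for $c<1$. For $\theta=dy$ and
$\omega_Z=ds\wedge dt$, the divisor $G$ is $c$ times the divisor of
$t(y^p-y)-1$. Thus $K_X+D\sim_\Q0$.

Let $W=\{t=0\}$ and $u=1/y$. The equation of $Y$ is $t(1-u^{p-1})=u^p$.
The blowup of $(u,t)$ with weights $(1,p)$ makes $\Supp D+f^*W$ toroidal,
and its exceptional divisor has log discrepancy $p-1$ for $(X,D)$.
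Hence $\ph_D(\ord_W)=d_W=1/p$. Now adjoin a root $\alpha$ of
$\alpha^p-\alpha=1/t$. The Gauss valuation $w$ in the coordinate
$y-\alpha$ has $a_w(dy)=0$ and $w(G)=c>1/p$. So the pair is not tame.
(Jiang \cite{Ji} uses a wild multisection to construct a moduli part
which is not b-nef.)

(3) In \cite[Example~1, (5)]{Sh}, near the crossing point of the curves
$C_1,C_2$, the b-divisor $\K_Z+\D\sdiv$ is
$K_Z+C_1+C_2-\min\{(1-d_1)C_1,(1-d_2)C_2\}$.
It is $\R$-Cartier exactly when $(1-d_1)/(1-d_2)$ is rational.
\end{ex}

If $X\subset\PP^N\times Z$, let $d$ be the degree of $X_\eta$ and $e$ be
the degree of the reduced divisor $\Supp D_\eta$. Put
$$
q_0=0,\qquad q_1=d(d-1)+e,\qquad q_{i+1}=q_i(q_i+1)\quad(i\ge1).
$$
Then $\max\{d,q_n\}\le(d^2+e)^{2^{n-1}}$.

\begin{thm}\label{main}
Let $(X/Z,D)$ be a log pair under {\rm GLC}. Assume one of the following:
\begin{description}
\item[\rm(a)] $p=0$;
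\item[\rm(b)] $X\subset\PP^N\times Z$ and $p>\max\{d,q_n\}$;
\item[\rm(c)] $n\le1$ and $m\ge2$, with any $p$.
\end{description}
In cases {\rm(a)} and {\rm(b)} the pair is tame. In all three cases:
\begin{description}
\item[\rm(1)] if $D$ is a $\Q$-divisor, then BP holds if and only if the
pair is tame;
\item[\rm(2)] for any $\R$-divisor $D$, BP holds if and only if $D$ is a
convex combination $\sum r_iD_i$ of $\Q$-divisors supported in $\Supp D$,
such that the $(X/Z,D_i)$ are tame log pairs under {\rm GLC} and
$\D\sdiv=\sum r_i\D_{i,\mathrm{div}}$;
\item[\rm(3)] if the pair is tame, then $\K_Z+\D\sdiv$ is b-locally the
maximum of finitely many $\R$-Cartier b-divisors.
\end{description}
\end{thm}

Statement (1) in case (a) is Shokurov's theorem. The bound in (b) does not
depend on $Z$, on the vertical part of $D$, or on the multiplicities.
It reads $p>d$ for $n=0$, and $p>e$ for $n=d=1$. Both are sharp, by
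Example~\ref{exs}, (1) and (2) with $c=2/p$. Example~\ref{exs}, (2) also
shows that BP fails for some klt log Calabi--Yau fibration in every
positive characteristic.

The next result has no restriction on $p$ or $n$. By a {\em log
resolution of the geometric generic fiber\/} we mean a resolution of its
reduced components which is an isomorphism outside a simple normal
crossing divisor containing the preimage of $\Supp D$.
It always exists for $n\le3$ \cite{CP}.

\begin{thm}\label{all}
Let $(X/Z,D)$ be a log pair under {\rm GLC} with $m\ge2$.
\begin{description}
\item[\rm(1)] If BP holds, then the pair is tame.
\item[\rm(2)] Suppose that $Z$ is affine and the geometric generic fiber
has a log resolution. Then the pair is tame if and only if there are an
effective Cartier divisor $\Delta$ on $Z$ and, for every $\delta>0$, an
$\R$-Cartier b-divisor $\sH_\delta$ such that
$$
\sH_\delta-\delta\Delta\le\K_Z+\D\sdiv\le\sH_\delta.
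$$
\end{description}
\end{thm}

We begin with two facts about valuations. They give the necessity of
tameness, and use no resolution of singularities.

\begin{prop}[Base change]\label{change}
Let $g\colon Y\to T$ and $h\colon T'\to T$ be dominant morphisms of smooth
varieties with $\dim T'=\dim T=m$. Let $E=(x)$, $W=(t)$, $W'=(y)$ be smooth
prime divisors on $Y,T,T'$, and let $t,z_2,\dots,z_m$ be \'etale
coordinates on $T$. Suppose that $g^*t=ux^b$ and $h^*t=u'y^{b'}$, with
units $u,u'$ and $b,b'\ge1$, that $g$ is smooth outside $E$, and that
$E\to W$ is flat and surjective. Put $w=\ord_E/b$ and $v'=\ord_{W'}/b'$.
Then a factor of $k(Y)\otimes_{k(T)}k(T')$ has a valuation $w'|v'$,
centered on $Y$ inside $E$, such that
$$
w'(\phi)=w(\phi),\qquad a_{w'}(\theta)\le a_w(\theta)
$$
for all functions $\phi$ and relative top forms $\theta$ without zeros and
poles on $Y\setminus E$.

In particular, $\ph'_D(v')\ge\ph_D(v)$ for every finite base change.
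\end{prop}

Notice that $W'$ need not dominate $W$.

\begin{proof}
Write $b=rb_0$, $b'=rb'_0$ with $b_0,b'_0$ coprime, and choose $i,j$ with
$b_0i-b'_0j=1$. Let $P\to Y\times T'$ be the chart
$$
x=\rho^{b'_0}\tau^i,\qquad y=\rho^{b_0}\tau^j,\qquad\tau\ne0
$$
of the weighted blowup. It is smooth, and $R=(\rho)$ is isomorphic to
$E\times W'\times\mathbb G_m$. The divisor $K_P+R$ is the pull-back of
$(K_Y+E)+(K_{T'}+W')$, and $g^*t/h^*t=\tau^ru/u'$.

Let $Q\subset P$ be the subscheme where $g=h$ and $\tau^ru/u'=1$.
Locally it is given by the $m$ equations $g^*t/h^*t=1$, $g^*z_l=h^*z_l$.
The open part $Q\setminus R=(Y\setminus E)\times_T(T'\setminus W')$ is
smooth of dimension $\dim Y$. The part $Q\cap R$ is finite and flat over
$E\times_WW'$. So it is nonempty of pure dimension $\dim Y-1$, and its
components dominate $W'$. Therefore $Q$ is a reduced local complete
intersection with no component in $R$.

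We can suppose that a form $\omega'$ generates $\sO(K_{T'}+W')$. Write
$\theta=x^c\theta_0$, where $\theta_0\wedge\frac{dt}t\wedge dz_2\wedge\dots
\wedge dz_m$ generates $\sO(K_Y+E)$. By the residue formula for the
equations above, $\theta_0\wedge\omega'$ generates $\omega_Q(R)$.
Let $E'$ be a prime divisor over $R$ on the normalization of $Q$.
Since the conductor is effective,
$\ord_{E'}(\theta_0\wedge\omega')\le-\ord_{E'}\rho\le-1$.
Let $w'$ be the multiple of $\ord_{E'}$ with $w'(t)=1$. Then
$a_{w'}(\theta_0)\le0=a_w(\theta_0)$ and $w'(x)=1/b=w(x)$.
This gives both relations.

For the last statement, realize a given $w|v$, and $v'$, on models, and
shrink these near the generic points of the divisors until the
assumptions hold and $G$ is supported on $E$.
\end{proof}

\begin{prop}[Removing a base change]\label{approx}
Let $m\ge2$ and $L/F$ be separable. Let $F'/F$ be finite, $L'$ be a factor
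of $L\otimes_FF'$, and $w'$ be a divisorial valuation of $L'$, nontrivial
on $F$. Then, for any $\phi_1,\dots,\phi_r\in L^*$, there is a divisorial
valuation $w$ of $L$, nontrivial on $F$, with
$$
w(\phi_i)=w'(\phi_i)\ \text{ for all }i,\qquad
a_w(\theta)\le a_{w'}(\theta).
$$
Hence $\ph_D\le\sH$ implies $\oph_D\le\sH$ for every $\R$-Cartier
b-divisor $\sH$ of $Z$.
\end{prop}

\begin{proof}
Choose separating transcendence bases $z=(z_1,\dots,z_m)$ of $F/k$ and
$x=(x_1,\dots,x_n)$ of $L/F$. Adding $\theta/dx$ to the $\phi_i$, we can
suppose that $\theta=dx=dx_1\wedge\dots\wedge dx_n$. Write $F=k(z)(y_0)$,
$L=F(x)(y_1)$ with $y_0y_1\ne0$. Let $P_0(z,y_0)=0$ and
$P_1(z,y_0,x,y_1)=0$ be the minimal equations, with denominators cleared.
Write each $\phi_i$ as a quotient of polynomials in $z,y_0,x,y_1$.
Let $S\subset L^*$ consist of these numerators and denominators, of
$z_i,x_j,y_0,y_1$, and of $\partial P_0/\partial y_0$,
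$\partial P_1/\partial y_1$.

{\em Specialization.\/} After scaling, realize $w'$ by a divisor
$E\subset Y\to T$ as in Proposition~\ref{change}, with $k(Y)=L'$ and
$k(T)=F'$. We can suppose that $dx$ and the elements of $S$ have no zeros
and poles outside $E$, and that the $z_i$ are regular outside $W=(t)$.
Let $t,s_2,\dots,s_m$ be coordinates centered at a closed point of $W$.
Let $v_N$ be the monomial valuation with weights $(1,N,\dots,N)$.
The completion of $F'$ at $v_N$ is
$$
\widehat F_N=k(s_2/t^N,\dots,s_m/t^N)((t)).
$$
Proposition~\ref{change}, with birational $h$, gives a valuation $w_N|v_N$
of $L'$ which agrees with $w'$ on $S$ and has $a_{w_N}(dx)\le a_{w'}(dx)$.
Let $\widehat L_N$ be the corresponding completion.

Apply Newton's lemma to $P_0$ and then to $P_1$. We obtain an integer $M$
with the following property. If $\tilde z_i\in F'$ and
$v_N(\tilde z_i-z_i)\ge M$, then there are $\tilde y_0\in\widehat F_N$ and
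$\tilde y_1\in\widehat L_N$ which solve the two equations with $\tilde z$
in place of $z$, and this substitution preserves the values of all
elements of $S$. The integer $M$ depends only on the polynomials and on
the values on $S$. So it is independent of $N$.

{\em Choice of $\tilde z$.\/} There are $\zeta_i\in k[t,t^{-1}]$ with
$v_N(z_i-\zeta_i)\ge M$ for all large $N$. We are free to change them by
elements of $t^Mk[t]$. First arrange $d\zeta_1\ne0$. Then $k(t)/k(\zeta_1)$
has finitely many proper intermediate fields, and none of them contains
the affine space $\zeta_2+t^Mk[t]$. Since $k$ is infinite, we can arrange
$t=\Phi(\zeta_1,\zeta_2)$, where $\Phi$ is rational in the first variable
and polynomial in the second. Here we use $m\ge2$. Put
$$
\tilde z_1=\zeta_1,\qquad\tilde z_i=\zeta_i+s_i\quad(i\ge2).
$$
This is a transcendence basis of $F'$. The value
$v_N(\Phi(\tilde z_1,\tilde z_2)-t)$ tends to infinity with $N$.
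So, for large $N$, Newton's iteration for the minimal polynomial of $t$
over $k(\zeta_1)$, started at $\Phi(\tilde z_1,\tilde z_2)$, converges to
$t$. Hence the closure of $k(\tilde z)$ contains $t$ and all $s_i$, and is
$\widehat F_N$. Fix such an $N$.

{\em The valuation $w$.\/} The substitution defines a $k$-embedding
$\iota$ of $L$ in $L''=L'(\tilde y_0,\tilde y_1)\subset\widehat L_N$.
It fixes the $x_j$ and maps $F$ into $F''=F'(\tilde y_0)\subset\widehat F_N$.
The extensions $L''/\iota L$ and $F''/\iota F$ are finite. Thus
$w=w_N\circ\iota$ is divisorial, is nontrivial on $F$, and takes the
required values on the $\phi_i$. The extensions $F''/\iota F$, $F''/F'$
and $L''/L'$ do not change the completions, so they are \'etale at the
valuations. Let $\omega,\omega'$ be top forms of $F,F'$ of log order $0$
at $w|_F$ and at $v_N$ respectively. Then $\iota\omega/\omega'$ is a unit
of $F''$. In particular $dx\wedge\iota\omega\ne0$ in $L''$, and
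$L''/\iota L$ is separable. By General property~(3),
$$
a_w(dx)=\ell_w(dx\wedge\omega)\le\ell_{w_N}(dx\wedge\omega')=a_{w_N}(dx)
\le a_{w'}(dx).
$$

For the last statement, take an affine neighborhood of the center of $w'$
on a model of $X$, on which $G$ and $\sH$ are real combinations of
principal divisors. Include among the $\phi_i$ the functions in these
combinations, and generators of the coordinate ring. Then $w$ is centered
in the neighborhood, and
$w'(G)-a_{w'}(\theta)\le w(G)-a_w(\theta)\le w(\sH)=w'(\sH)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}, (1)]
By Proposition~\ref{approx} it is enough to verify that $f$ is separable.
By BP, $\D\sdiv$ is the codiscrepancy of $(U,0)$ over a smooth dense open
subset $U\subset Z$. So $A_{X,D}(w)\ge A_{U,0}(v)$ for $w|v$ over $U$.
Take coordinates $z_1,\dots,z_m$ at a general closed point of $U$, and a
component $S$ of its fiber. Near the generic point of $S$ the variety $X$
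is smooth and $D=0$, and $\dim\sO_{X,S}=m$.

If $f$ is inseparable, then it is nowhere smooth, and the $z_i$ do not
generate the maximal ideal of $\sO_{X,S}$. Then they lie in
$(y_1,\dots,y_{m-1},y_m^2)$ for suitable regular parameters $y_i$.
For the monomial valuation $w$ with weights $(1,\dots,1,1/2)$ we get
$$
A_{X,D}(w)=m-1/2<\sum w(z_i)\le A_{U,0}(w|_F),
$$
a contradiction.
\end{proof}

The converse statements will be reduced to the following fact, which
involves no discrepancies.

\begin{prop}[Direct image]\label{image}
Let $Y\to Z$ be proper and surjective, and $G_1,\dots,G_r$ be $\Q$-Cartier
divisors on $Y$. Then b-locally on $Z$ there are finitely many $\Q$-Cartier
divisors $H_{ji}$ such that
$$
\sup_{w|v}w\Bigl(\sum_ib_iG_i\Bigr)=\max_jv\Bigl(\sum_ib_iH_{ji}\Bigr)
$$
for all $v$ and all real $b_i$ with $\sum b_iG_i\le0$ on $Y_\eta$.
\end{prop}

\begin{proof}
By Chow's lemma, flattening and linear projection, we can suppose that $Y$
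is finite over $P=\PP^l\times Z$. We can also suppose that $k(Y)/k(P)$ is
normal, with automorphism group $\Gamma$. Let $\tilde v$ be the Gauss
extension of $v$ to $k(P)$. After a base change to a model of $Z$ which
contains the divisor of $v$, the prime divisors in General property~(4)
are the extensions of $\tilde v$. Hence the supremum is
$\max_{\sigma\in\Gamma}\sum b_iw(\sigma G_i)$ for any one $w|\tilde v$.

For each $i$, arrange the numbers $w(\sigma G_i)$, $\sigma\in\Gamma$, in
increasing order. The term with number $j$ is an invariant function of
$w$, built from the $\sigma G_i$ by maxima and minima. By General
property~(2) it is a $\Q$-Cartier divisor $G_{ij}$ on a model $P'$ of $P$.
By flattening, we can take $P'$ so high that on its normalization $Y'$ in
$k(Y)$ every difference $\sigma G_i-\tau G_i$ is locally $\ge0$ or $\le0$.
Then each point of $Y'$ has a neighborhood on which every $\sigma G_i$
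equals some $G_{i,j(\sigma,i)}$. The image of this neighborhood is open in
$P'$, and a valuation centered in the image has an extension centered in
the neighborhood. So, locally on $P'$, the supremum is
$\max_\sigma\sum b_i\tilde v(G_{i,j(\sigma,i)})$.

Flatten $P'\to Z$. By Zariski's main theorem, $P'\to P$ becomes an
isomorphism over the generic point $\xi_z$ of each fiber $\PP^l_z$.
If $v$ has center $z$, then $\tilde v$ has center $\xi_z$. The map
$z\mapsto\xi_z$ is continuous, because $P\to Z$ is open. Thus, locally on
$Z$, all $\tilde v$ are centered in a single open set where the last
formula holds and the $G_{ij}$ are rational multiples of principal
divisors. Finally, $\tilde v(\sum c_\mu x^\mu)=\min v(c_\mu)$ for a
polynomial over $F$, and this is a Cartier b-divisor of $Z$.
\end{proof}

Let $V_D$ be the smallest rational affine space of divisors, supported in
$\Supp D$, which contains $D$. Every $D'\in V_D$ gives a log pair.
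A rational affine inequality which holds at $D$ holds near $D$ in $V_D$.

\begin{prop}[Reference divisor]\label{ref}
Assume {\rm(a)} or {\rm(b)}, or assume {\rm(c)} and tameness. Then b-locally
on $Z$ there are a finite disjoint union $Y$ of alterations of $X$ and a
Cartier divisor $C$ on $Y$ with the following property. For all
$D'\in V_D$ near $D$, the pair $(X/Z,D')$ satisfies {\rm GLC},
$G_{D'}\le C$ on $Y_\eta$, and
\begin{equation}\label{formula}
\oph_{D'}(v)=\sup_{w|v}w(G_{D'}-C),
\end{equation}
where $w$ runs over the valuations of $Y$.
In cases {\rm(a)} and {\rm(b)} these pairs are tame.
\end{prop}

For (a) and (b) we use Jung's iterated projections, in the form given by
Abramovich and de Jong \cite{AdJ} and by Bogomolov and Pantev \cite{BoP};
cf.\ the discussion of large $p$ in \cite{AdJ}. We cannot resolve $Z$.
The point is that $C$ is given by one formula over all its valuations.
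Two standard facts are needed.
\begin{description}
\item[\rm(T1)] The normalization of a simple normal crossing pair
$(Y,\Sigma)$ in a finite covering, \'etale outside $\Sigma$ and with Galois
closure of degree prime to $p$, is toroidal. The reduced preimage of
$\Sigma$ is the crepant boundary \cite[XIII, \S5]{SGA}.
\item[\rm(T2)] A toroidal pair is lc and has a projective crepant toroidal
resolution with simple normal crossing boundary \cite{KKMS,Ni}. Any
finitely many units of the open stratum can be made morphisms to $\PP^1$
on it, since they are locally monomials times units.
\end{description}

\begin{proof}
{\em Cases {\rm(a)} and {\rm(b)}: construction of $C$.\/}
In case (a), Chow's lemma allows us to suppose that
$X\subset\PP^N\times Z$; then $\Supp D$ should be replaced by a divisor
which supports the crepant transforms of all $D'\in V_D$.
Flatten, normalize and shrink $Z$, so that a linear projection gives a
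finite morphism $X\to\PP^n\times Z$ of degree $d$. It is separable, and its
Galois closure has degree prime to $p$. A general linear coordinate is a
primitive element, and its discriminant has degree $\le d(d-1)$. Hence
there is a squarefree $P_n\in F[x_1,\dots,x_n]$ of degree $\le q_1$ such
that, over $\{P_n\ne0\}\subset\A^n_F$, the fiber $X_\eta$ is \'etale and
misses $\Supp D$.

Suppose that a squarefree $P_i\in F[x_1,\dots,x_i]$ of degree
$\le q_{n+1-i}$ is given, with $i\ge1$. After a general $k$-affine change
of $x_1,\dots,x_i$ and scaling, it is prime to $x_i$ and monic in $x_i$ of
its full degree. By the assumption on $p$, the polynomial $x_iP_i$ is
separable in $x_i$, and its splitting field has degree prime to $p$. Let
$\Gamma_i$ be its set of roots, and $P_{i-1}$ be the product of the
distinct prime factors of its discriminant. Then
$\deg P_{i-1}\le q_{n+2-i}$.

Put $M_i=F(x_1,\dots,x_i,\Gamma_1,\dots,\Gamma_{i+1})$ for $i<n$, and
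$M_n=L(\Gamma_1,\dots,\Gamma_n)$. The extension $M_n/L$ is Galois of degree
prime to $p$. Take $\theta=dx_1\wedge\dots\wedge dx_n$, and define a
Cartier b-divisor of $M_n$ by
$$
w(C)=\sum_{i=1}^n\max_{\alpha\in\Gamma_i}w(x_i-\alpha).
$$
Let $Y\to X$ be a model of $M_n$ to which $C$ descends.

For any $\alpha_i\in\Gamma_i$ we have
$\theta/\prod(x_i-\alpha_i)=\bigwedge d\log(x_i-\alpha_i)$.
Hence $a_w(\theta)\ge w(C)$, over $F$ and over every finite extension of
$F$. Passing to $M_n$ does not change $a_w$, by General property~(3).
Therefore
$$
\ph_{D'}(v)\le\oph_{D'}(v)\le\sup_{w|v}w(G_{D'}-C).
$$

{\em The opposite inequality.\/}
Let $v=\ord_W$. Take a small smooth neighborhood $T$ of the generic point
of $W$ in a model of $Z$, and a generator $\omega_T$ of $\sO(K_T+W)$.
We can suppose that $W$ is smooth and that the construction above spreads
over $T\setminus W$. Put
$$
U_i=\{x_1P_1\cdots x_iP_i\ne0\}\subset\A^i\times(T\setminus W).
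$$
We construct simple normal crossing pairs $(Y_i,\Sigma_i)$, proper over
$T$, with function field $M_i$, such that $Y_i\setminus\Sigma_i$ is finite
\'etale over $U_i$ and
\begin{equation}\label{tower}
A_{Y_i,\Sigma_i}(w)=\ell_w(dx_1\wedge\dots\wedge dx_i\wedge\omega_T)-
\sum_{j\le i}\max_{\alpha\in\Gamma_j}w(x_j-\alpha).
\end{equation}
For $i=0$ use (T1). Given $Y_{i-1}$, the differences of distinct elements
of $\Gamma_i$ are units outside $\Sigma_{i-1}$. Let $|\Gamma_i|\ge2$.
By (T2) we can suppose that all cross ratios of $\Gamma_i\cup\{\infty\}$
are morphisms to $\PP^1$. Cross ratios embed the moduli space of stable
pointed rational curves in a product of lines \cite{GHP}. So the line
marked by $\Gamma_i\cup\{\infty\}$ extends to a stable curve over $Y_{i-1}$.
If $\Gamma_i=\{0\}$, take $\PP^1\times Y_{i-1}$ instead.

At a node this curve has an \'etale local equation
$\xi\zeta=\text{monomial}$. So it is toroidal, with the sections and the
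preimage of $\Sigma_{i-1}$ as boundary. Its relative log canonical sheaf is
the dualizing sheaf twisted by the sections. This sheaf is relatively
generated, and residues show that the forms $dx_i/(x_i-\alpha)$,
$\alpha\in\Gamma_i$, are a basis of its direct image. Hence the divisor of
$dx_i$ in it takes the value $\max_\alpha w(x_i-\alpha)$ at $w$. This gives
(\ref{tower}) on the curve. The extension $M_i/M_{i-1}(x_i)$ is \'etale over
the open stratum, by the choice of $P_i$. Now (T2), (T1) and (T2) give $Y_i$.

The $x_i$ are units outside $\Sigma_n$. So we can suppose that $Y_n$ maps to
$\PP^n$, and hence to $X$. By (\ref{tower}), $C$ descends to $Y_n$, and
$a_w(\theta)=w(C)$ for the components of $\Sigma_n$. The horizontal part of
$G_{D'}-C$ is supported in $\Sigma_n$, with multiplicities $-A_{X,D'}(w)$.
These are $\le0$ for $D'=D$, and so for $D'$ near $D$. For such $D'$ and any
horizontal $w$ we have $A_{X,D'}(w)\ge w(C-G_{D'})\ge0$, which is GLC.
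By General property~(4), the supremum in (\ref{formula}) is attained at a
component of $\Sigma_n$. There it equals $w(G_{D'})-a_w(\theta)\le\ph_{D'}(v)$.
This proves (\ref{formula}) and tameness.

{\em Case {\rm(c)}.\/}
If $n=0$, make a base change which splits $L/F$, and take $\theta=1$, $C=0$.
Let $n=1$. We use Temkin's theorem \cite[Theorem~1.5]{Te}. It says that a
flat relative curve with a flat relative marking of dimension $0$, and with
a semistable marked generic fiber, has a semistable marked modification
after an alteration of the base. The modification is an isomorphism on the
generic fiber.

After a finite extension of $F$, the normalized generic fiber is a disjoint
union of smooth geometrically connected curves. We can suppose that the
divisors $G_{D'}-(\theta)$, $D'\in V_D$, are supported there in a finite
set of rational points. Mark these points, flatten, and apply the theorem.
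We get $Y\to X$, where $Y$ is a proper semistable curve over an alteration
$Z'$ of $Z$, with disjoint sections $S_i$ in its smooth locus. Let $C$ be
the divisor of $\theta$ in $\omega_{Y/Z'}(\sum S_i)$.

Let $v''=\ord_W$ be a valuation of any finite extension of $k(Z')$.
Over a small smooth neighborhood of the generic point of $W$, the pull-back
of $Y$ is toroidal, with the sections and the reduced fiber over $W$ as
boundary. Its log discrepancy is $a_w(\theta)-w(C)$. So
$a_w(\theta)\ge w(C)$, with equality for the toroidal valuations.
Suppose that $G_D-C$ has a positive multiplicity along some $S_i$. Then the
monomial valuations with weights $(N,1)$ along $S_i$ and the fiber,
$N\to\infty$, give $\oph_D=\infty$, contrary to tameness. Thus
$G_{D'}\le C$ on $Y_\eta$ for $D'$ near $D$. By General property~(4),
$\ph''_{D'}(v'')=\sup_{w|v''}w(G_{D'}-C)$. By Proposition~\ref{change},
such extensions suffice to compute $\oph_{D'}$, and (\ref{formula})
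follows. Finally, for $n=1$ GLC means that the horizontal multiplicities
are $\le1$, and this holds near $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In cases (a) and (b) the pair is tame by Proposition~\ref{ref}. In case (c),
BP implies tameness by Theorem~\ref{all}, (1). For a tame pair,
Propositions~\ref{ref} and~\ref{image} give, b-locally on $Z$ and for
$D'\in V_D$ near $D$,
$$
\oph_{D'}=\max_jH_j(D').
$$
Here the finitely many $H_j$ are rational affine maps from $V_D$ to the
$\R$-Cartier divisors. This proves (3). Together with General
properties~(1-2) it proves (1). The if part of (2) follows from (1),
applied to each $D_i$.

Suppose that BP holds for $D$. On a higher model, $\oph_D=\ph_D$ is an
$\R$-Cartier divisor $H$. The divisors $H-H_j(D)$ are effective. They have
no common point, since a valuation centered there would be positive on all
of them. So, on each member of a finer finite covering, there is $j$ with
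$H_j(D)\ge H_{j'}(D)$ for all $j'$. These are finitely many rational affine
inequalities. They persist near $D$, and so $\oph_{D'}$ is $\R$-Cartier and
depends affinely on $D'$ there.

By (\ref{phi}), the function $D'\mapsto\ph_{D'}(v)-\oph_{D'}(v)$ is then
convex. It is $\le0$ and vanishes at the interior point $D$. Hence it is
zero, and all these pairs are tame. Take for the $D_i$ the vertices of a
small rational simplex in $V_D$ around $D$.
\end{proof}

\begin{cor}
Fix $X/Z$ and a reduced divisor on $X$ for which {\rm(a)}, {\rm(b)} or
{\rm(c)} holds. The $\R$-divisors supported in it which give log pairs with
{\rm GLC} and BP form a countable union of rational simplices.
\end{cor}

\begin{proof}
BP holds on the whole simplex constructed in the last proof.
\end{proof}

For the rest of Theorem~\ref{all} we have no semistable reduction.
We replace it by jets of polydiscs in the fibers. The models for this are
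the Kobayashi--Eisenman volume and the Green--Griffiths jet bundles.
Two known results are used.
\begin{description}
\item[\rm(J1)] Let a normal scheme be flat and of finite type over the
ring of a divisorial valuation, with geometrically reduced generic fiber.
After a finite extension and normalization, it is smooth at all generic
points of the special fiber \cite[Lemma~2.13]{dJ}.
\item[\rm(J2)] Let $R$ be a finitely presented $A$-algebra which is
\'etale outside $\pi=0$, where $\pi\in A$. Then there is an integer $c$
with the following property. Let $B$ be an $A$-algebra, complete and
torsion free with respect to an element $\varpi\in\pi B$. Every
$A$-homomorphism $R\to B/\varpi^{2c+1}$ is congruent modulo $\varpi^{c+1}$
to a unique one $R\to B$. This is Newton's lemma \cite[Lemme~1]{El}; for
the uniqueness take $c$ with $\pi^c\Omega_{R/A}=0$.
\end{description}

\begin{proof}[Proof of Theorem~\ref{all}, (2)]
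Suppose that the $\sH_\delta$ exist. Then BP holds outside $\Delta$, and so
$f$ is separable. By Proposition~\ref{approx},
$\oph_D\le\sH_\delta\le\ph_D+\delta\Delta$ for every $\delta$.
Thus the pair is tame.

Conversely, let the pair be tame. Suppose first that $n\ge1$.

{\em Charts.\/} Take a finite covering $Z'\to Z$ such that the components
of the log resolution, and of its boundary, are defined over $F'=k(Z')$.
By Proposition~\ref{change} we can compute $\oph_D$ over extensions of
$F'$. We treat one component, and take the maximum at the end. Let $X'$ be
a model of it, proper over $X\times_ZZ'$, with horizontal boundary
$\Sigma$. Choose $0\ne\pi\in\sO(Z)$ such that, where $\pi\ne0$, the pair
$(X',\Sigma)$ has simple normal crossings relative to $Z'$, and
$G-(\theta)$ is supported in $\Sigma$. Its multiplicities are $\le1$, since
otherwise monomial valuations give $\oph_D=\infty$, as in case (c) above.

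Blow up inside $\pi=0$, so that $(\theta)$ extends to a Cartier divisor and
the components of $\Sigma$ extend to effective Cartier divisors $B_j$.
Take an affine open set on which the $B_j$ have equations $g_j$. Cover its
part $\pi\ne0$ by finitely many sets $\{h_\lambda\ne0\}$ with relative
\'etale coordinates, so that each $g_j$ is there a coordinate or a unit.
The ideal of the $h_\lambda$ is supported in $\pi=0$; extend it and blow it
up. Do this for a finite covering, and refine. Then $X'$ is covered by
finitely many charts $\Spec R$, with $x_1,\dots,x_n\in R$, such that:
\begin{itemize}
\item $R[1/\pi]$ is \'etale over $\sO(Z')[x_1,\dots,x_n]$;
\item each $g_j$ is one of the $x_i$ or a unit of $R[1/\pi]$;
\item $G-(\theta/dx)$ is a real combination of the divisors of the $g_j$
and of units of $R[1/\pi]$.
\end{itemize}
Let $c$ satisfy (J2) for all charts, with $A=\sO(Z')[x]$.

{\em Jets.\/} Fix $N\ge1$ and variables $\ep=(\ep_1,\dots,\ep_n)$.
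The substitution $x_i\mapsto x_i+\sum_{0<|\alpha|\le N}x_{i\alpha}\ep^\alpha$
extends uniquely to an $F'$-homomorphism
$$
k(X')\to k(X')[x_{i\alpha}][\ep]/(\ep)^{N+1},\qquad
r\mapsto\sum\partial_\alpha(r)\ep^\alpha.
$$
This is the universal $N$-jet, and it does not depend on the coordinates.
Give $\partial_\alpha r$ the degree $|\alpha|$. Let $\sA$ be the graded
$\sO_{X'}$-algebra generated by the $\partial_\alpha r$, $r\in\sO_{X'}$,
and by the $\partial_\alpha(g_j)/g_j$. By the Leibniz rule it is
quasicoherent and of finite type. The element
$$
\Jac=(\theta/dx)\det(x_{i\alpha})_{|\alpha|=1}
$$
is homogeneous of degree $n$ and independent of the chart. As a rational
section of $\sO(n)$ it defines a $\Q$-Cartier divisor $C_N$ on the
normalization $Y_N$ of $\Proj\sA$. Where $\pi\ne0$ we have
$C_N\ge(\theta)+\Sigma\ge G$. Put
$$
\psi_N(v)=\sup_{w|v}w(G-C_N),
$$
where $w$ runs over the valuations of $Y_N$. We claim that
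\begin{equation}\label{jets}
\psi_N(v)-\frac{n(2c+1)}{N+1}\,v(\pi)\le\oph_D(v)\le\psi_N(v).
\end{equation}

Let $\sO$ be the ring of an extension of $v$, denoted again by $v$, to a
finite extension $F''$ of $F'$. An {\em integral jet\/} is an $\sO$-point
$\gamma$ of $\Spec\sA$ over $Z'$, with $\Jac(\gamma)\ne0$, whose origin
$\gamma(0)\in X'(F'')$ lies outside $\Sigma$ and $(\theta)$. Put
$$
\vol\gamma=v(\gamma(0)^*G)-v(\Jac\gamma).
$$
At the induced $\sO$-point of $Y_N$, the divisor $C_N$ has the value
$v(\Jac\gamma)-n\min_av(a(\gamma))/\deg a$, where $a$ runs over the
generators of $\sA$ of positive degree. The minimum is $\ge0$, and it
becomes $0$ after a finite extension and a scaling of $\ep$. Every general
$\sO$-point of $Y_N$ arises in this way. Now use the proof of General
property~(4), and a multisection through a general point of the divisor at
which the supremum is attained. We obtain
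$\psi_N(v)=\sup_\gamma\vol\gamma$.

{\em The right inequality in {\rm(\ref{jets})}.\/}
Let $w$ occur in the definition of $\oph_D(v)$. By (J1) and
Proposition~\ref{change} we can suppose, without decreasing
$w(G)-a_w(\theta)$, that $w$ is given by the special fiber of a smooth
$\sO$-scheme mapping to $X'$. After a further \'etale extension take a
section through a general point of this fiber, and relative coordinates
$\ep$ along it. Near the section, $\theta/d\ep$, the $g_j$ and the
functions defining $G$ are constants times units. So the Taylor expansion
is an integral jet of volume $w(G)-a_w(\theta)$.

{\em The left inequality in {\rm(\ref{jets})}.\/}
Let $\gamma$ be an integral jet. It gives a homomorphism
$R\to\sO[\ep]/(\ep)^{N+1}$ for some chart. After a finite extension choose
$\varpi,\rho\in\sO$ with $\rho^{N+1}=\varpi^{2c+1}$, where $v(\varpi)$ is
greater than $v(\pi)$ and arbitrarily close to it. Let $B$ be the
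$\varpi$-adic completion of $\sO[\ep]$. Represent $\gamma(x_i)$ by a
polynomial $\gamma_i(\ep)$ of degree $\le N$, and make $B$ an $A$-algebra by
$x_i\mapsto\gamma_i(\rho\ep)$. The scaled jet gives
$R\to B/\varpi^{2c+1}$. By (J2) we get an $A$-homomorphism $R\to B$.
By the uniqueness in (J2), its value at $\ep=0$ is $\gamma(0)$.

The polynomials $\gamma_i(\rho\ep)$ have a nonzero Jacobian. So $k(X')$
embeds in the completion of $F''(\ep)$ for the Gauss valuation, and is
algebraic over $F''(\ep)$. Let $w$ be the induced divisorial valuation of
the composite $k(X')F''$. The Gauss valuation has $a(d\ep)=0$, and the Gauss
value of a polynomial is at most the value of its constant term. Hence, by
General property~(3),
$$
a_w(dx)\le v\bigl(\det(\partial\gamma_i/\partial\ep_l)(0)\bigr)+nv(\rho).
$$
The Gauss value of a unit of $B[1/\varpi]$ equals its value at the origin.
The same holds for $g_j=x_i$, because the $\partial_\alpha(g_j)/g_j$ are
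integral on $\gamma$. So $G-(\theta/dx)$ takes the same value at $w$ and at
$\gamma(0)$. Therefore
$$
\oph_D(v)\ge w(G)-a_w(\theta)\ge\vol\gamma-nv(\rho),
$$
which proves (\ref{jets}).

{\em Conclusion.\/} For $n=0$, (\ref{jets}) holds with $\psi_N=\oph_D$, by
(\ref{formula}). If $D$ is rational, then $\psi_N$ is $\Q$-Cartier by
Proposition~\ref{image}, and we are done. In general, (\ref{jets}) holds
for all $D'\in V_D$ near $D$, with the same $\pi$ and $c$. By the case
$N=1$ and Proposition~\ref{image}, there is an effective principal divisor
$\Delta\ge(\pi)$ with $|\oph_{D'}|\le\Delta$ near $D$. The functions
$D'\mapsto\oph_{D'}(v)$ are convex. So, on a smaller neighborhood,
$|\oph_{D'}-\oph_D|\le c'\|D'-D\|\,\Delta$, with $c'$ independent of $v$.
Take a rational $D'$ close to $D$ and a large $N$. Then $\psi_N$ for $D'$,
plus $\delta\Delta/2$, is the required $\sH_\delta$.
\end{proof}

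Theorem~\ref{main} settles BP over bases of dimension $\ge2$ whenever $p=0$
or $\dim X\le3$. For $n\ge2$ and small $p$ we have proved the sufficiency
of tameness only up to the error $\delta\Delta$. We expect that the error
can be removed.

\begin{conj}
A tame log pair under GLC with a $\Q$-divisor satisfies BP.
\end{conj}

The proof of Theorem~\ref{main} shows that it is enough to find a reference
divisor as in (\ref{formula}).

\end{document}
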